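\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Example}[theorem]{Example}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $K_1/K$ be a cyclic extension of number fields of degree $p$ with a single ramified prime.
Suppose that the $p$-class group of $K$ is cyclic and injects into that of $K_1$.
For imaginary quadratic $K$, Kundu and Washington listed the possible structures of the $p$-class group of $K_1$ by classifying ideals of a group ring and reducing $p\times p$ matrices.
We give a short proof of their theorem that needs neither step and applies to every number field $K$.
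\end{abstract}

\title[The first level of $\Z_p$-extensions]{The first level of $\Z_p$-extensions: a short proof of a theorem of Kundu and Washington}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Background}
Let $p$ be an odd prime, let $K$ be an imaginary quadratic field with only one prime above $p$, and let $K_1$ be the first layer of its cyclotomic $\Z_p$-extension.
Denote the $p$-parts of the class groups of $K$ and $K_1$ by $A_0$ and $A_1$.
In order to compare two heuristics, one for class groups and one for Iwasawa $\lambda$-invariants, D.~Kundu and L.~Washington \cite{KW} answered the following question.

\smallskip

\textbf{Question 1.} If $A_0$ is cyclic of order $p^m>1$, what can $A_1$ be as an abelian group?

\smallskip

Their answer consists of three families of groups; see Theorem~\ref{main}.
To obtain it, they write $A_1$ as a quotient $R/I$ of the group ring $R=\Z_p[\Gal(K_1/K)]$ and use I.~Reiner's classification of the ideals of $R$ to find a generator of $I$.
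They then diagonalize the resulting $p\times p$ relation matrix, keeping track of the valuations of its entries.
This produces six cases, which are regrouped into the three families; see \cite[Sections~4--6]{KW}.

The closest earlier work is that of G.~Gras \cite{Gr73}, who described the finite $R$-modules whose fixed subgroup has order $p$; see also \cite[Section~4]{Gr17}.
This corresponds to $m=1$.
More recently, M.~Guedri--Y.~Guerboussa \cite{GG} gave another classification of the quotients of $R$ as modules, by generators and relations.
In \cite{JKLW}, S.~Jha--D.~Kundu--H.~Laxmi--L.~Washington found restrictions on $A_1$ when $A_0$ need not be cyclic; for the full list in the cyclic case they rely on \cite{KW}.
Since the list is much simpler than its derivation, one is led to a second question.

\smallskip

\textbf{Question 2.} Can the three families be obtained without determining the ideal $I$?

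\subsection{Our results and organization}
We show that they can.
Divide $I$ by the largest possible power of $p$ to get an ideal $J$, and put $B=R/J$.
The structure of $A_1$ can be read off from that of $B$.
Let $\sigma$ generate $\Gal(K_1/K)$ and let $\N\in R$ be the norm element.
Because two non-units of a local ring cannot differ by a unit, we will find that
\[
B=0, \qquad\text{or}\qquad pB=(\sigma-1)^{p-1}B\neq 0, \qquad\text{or}\qquad pB=\N B\neq 0.
\]
These three alternatives give the three families.
The only results we quote are the basic properties of the Hilbert class field, Nakayama's Lemma, and the elementary divisor theorem.

Several ingredients are known.
Proposition~\ref{class groups} is essentially \cite[Proposition~3.1]{KW}; we prove it by the standard inertia group argument of Iwasawa theory (compare \cite[Section~13.3]{W}).
Identity~\eqref{norm} below and filtrations defined by powers of $\sigma-1$ are the tools used by Gras.
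The fact that $\N$ acts as $p$ times an automorphism appears in \cite[Proposition~7.1]{KW} for cyclic $A_1$, and in \cite[Section~4]{JKLW} when $A_0$ and $A_1$ have equal $p$-rank.
Dividing out a power of $p$ imitates the removal of the $\mu$-invariant from a power series.
Our contribution is to observe that, after this division, the dichotomy of Lemma~\ref{key} settles all values of $m$ at once.

Section~\ref{statement} states the theorem, and Section~\ref{prelims} turns it into a question about $R$.
Section~\ref{ring} contains the key lemma, and Section~\ref{groups} finishes the proof.
We do not revisit the heuristics of \cite{KW}, or the enumeration of ideals on which they rest.

\section{The main theorem}
\label{statement}

For imaginary quadratic $K$, the following is \cite[Theorem~2.1]{KW}.
That restriction on $K$ plays no role in our argument, so we omit it.

\begin{theorem}
\label{main}
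Let $p$ be an odd prime, let $K_1/K$ be a Galois extension of number fields of degree $p$, and let $A_0$ and $A_1$ be the $p$-parts of the class groups of $K$ and $K_1$.
Assume that
\begin{enumerate}
\item[(A)] exactly one prime of $K$ ramifies in $K_1$ (it is then totally ramified);
\item[(B)] extension of ideals induces an injection $A_0\to A_1$;
\item[(C)] $A_0\simeq\Z/p^m\Z$ for some $m\ge 1$.
\end{enumerate}
Then $A_1$ is isomorphic to a group of one of the following three types:
\begin{equation}
\tag{I}\label{I}
(\Z/p^m\Z)^p;
\end{equation}
\begin{equation}
\tag{II}\label{II}
\begin{gathered}
(\Z/p^{m-1}\Z)\times(\Z/p^{s+1}\Z)^a\times(\Z/p^s\Z)^{p-1-a},\\
\text{where } s\ge m \text{ and } 1\le a\le p-1;
\end{gathered}
\end{equation}
\begin{equation}
\tag{III}\label{III}
\begin{gathered}
(\Z/p^{m+1}\Z)\times(\Z/p^{s+1}\Z)^b\times(\Z/p^s\Z)^{p-1-b},\\
\text{where } 0\le s<m,\quad 0\le b\le p-2,\quad\text{and } (s,b)\ne(m-1,p-2).
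\end{gathered}
\end{equation}
\end{theorem}

\section{Preliminaries on class groups}
\label{prelims}

Fix a generator $\sigma$ of $\Gal(K_1/K)$.
In the group ring $R=\Z_p[\sigma]$, put
\[
T=\sigma-1,\qquad \N=1+\sigma+\cdots+\sigma^{p-1}.
\]
The ring $R$ is free of rank $p$ over $\Z_p$, and $R/pR=\F_p[T]/(T^p)$.
Hence $R$ is local, with maximal ideal $(p,T)$.
Let $\epsilon:R\to R/TR=\Z_p$ be the augmentation.
Since $\sigma\N=\N$, we have $\N R=\Z_p\N$.

\begin{proposition}
\label{class groups}
Under the hypotheses of Theorem~\ref{main}, we have $A_1\simeq R/I$ for an ideal $I$ of finite index such that
\begin{enumerate}
\item[(a)] $\epsilon(I)=p^m\Z_p$;
\item[(b)] $\N$ has additive order $p^m$ in $R/I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ and $H_1$ be the Hilbert $p$-class fields of $K$ and $K_1$, so that $\Gal(H/K)=A_0$ and $\Gal(H_1/K_1)=A_1$.
Since $K_1/K$ is cyclic, the commutator subgroup of $\Gal(H_1/K)$ is $TA_1$.
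Its fixed field $L$ is abelian over $K$ and contains $H$ and $K_1$.
By (A), exactly one prime ramifies in $L/K$, and its inertia group has order $p$.
The fixed field of this inertia group is the maximal unramified subextension of $L/K$, namely $H$.
Thus $[L:H]=p$.
As $K_1\cap H=K$, restriction gives an isomorphism $\Gal(L/K_1)\to\Gal(H/K)$.
In terms of ideal classes, the norm induces an isomorphism
\[
A_1/TA_1\xrightarrow{\ \sim\ }A_0\simeq\Z/p^m\Z.
\]

By Nakayama's Lemma, $A_1\simeq R/I$ for some ideal $I$.
Then $A_1/TA_1\simeq\Z_p/\epsilon(I)$, which gives (a).
Multiplication by $\N$ on $A_1$ is the surjective norm $A_1\to A_0$ followed by the injection in (B).
So $\N(R/I)$ has order $p^m$.
This group is generated by the class of $\N$, which gives (b).
\end{proof}

\section{The arithmetic of \texorpdfstring{$\Z_p[\sigma]$}{the group ring}}
\label{ring}

Expanding $\N$ in powers of $T$, we find
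\begin{equation}
\label{norm}
\N=\sum_{i=1}^{p}\binom{p}{i}T^{i-1}=T^{p-1}+pu\qquad\text{with } u\in 1+TR.
\end{equation}
In particular, $u$ is a unit.

\begin{lemma}
\label{key}
Let $J$ be an ideal of $R$ that is not contained in $pR$, and let $B=R/J$.
Then
\begin{enumerate}
\item[(a)] $\dim_{\F_p}B/pB\le p-1$;
\item[(b)] $\N B\subseteq pB$;
\item[(c)] $pB=T^{p-1}B$ or $pB=\N B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $J$ in $\F_p[T]/(T^p)$ is a non-zero ideal, so it contains $T^{p-1}$.
This gives (a).
Together with \eqref{norm}, it also gives an $x\in R$ such that
\[
T^{p-1}\equiv px \qquad\text{and}\qquad \N\equiv p(x+u) \pmod J.
\]
Part (b) follows.
Since $R$ is local and $u$ is a unit, at least one of $x$ and $x+u$ is a unit, which proves (c).
\end{proof}

\section{Group structures}
\label{groups}

We now prove Theorem~\ref{main}.
Take $I$ as in Proposition~\ref{class groups}, and let $c\ge0$ be the largest integer with $I\subseteq p^cR$.
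Then $I=p^cJ$ for an ideal $J\supseteq I$ that is not contained in $pR$.
Put $B=R/J$.

By the elementary divisor theorem, there are a $\Z_p$-basis $v_1,\dots,v_p$ of $R$ and integers $n_i\ge0$ such that the $p^{n_i}v_i$ form a basis of $J$.
The $p^{n_i+c}v_i$ then form a basis of $I$, so
\begin{equation}
\label{shift}
B\simeq\prod_{i=1}^p\Z/p^{n_i}\Z\qquad\text{and}\qquad A_1\simeq\prod_{i=1}^p\Z/p^{n_i+c}\Z.
\end{equation}
Thus, to recover $A_1$, we write $B$ with exactly $p$ cyclic factors, allowing trivial ones, and multiply the order of each factor by $p^c$.

Proposition~\ref{class groups}(a) shows that $c\le m$ and $\epsilon(J)=p^{m-c}\Z_p$.
Since $p^i\N\in J$ if and only if $p^{i+c}\N\in I$, Proposition~\ref{class groups}(b) shows that $\N$ has order $p^{m-c}$ in $B$.
Therefore
\begin{equation}
\label{orders}
B/TB\simeq\Z/p^{m-c}\Z\qquad\text{and}\qquad \N B\simeq\Z/p^{m-c}\Z.
\end{equation}
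By Lemma~\ref{key}(c), the following three cases cover all possibilities.

\subsection{\texorpdfstring{Case $c=m$}{First case}}
Here $\epsilon(J)=\Z_p$, so $J$ contains a unit.
Hence $I=p^mR$, and $A_1$ is of type~\eqref{I}.

\subsection{\texorpdfstring{Case $c<m$ and $pB=T^{p-1}B$}{Second case}}
\label{second}
Now $p$ kills $B/TB$, so \eqref{orders} gives $c=m-1$ and $|B/TB|=p$.
Each group $T^iB/T^{i+1}B$ is a quotient of $B/TB$, and by Nakayama's Lemma it is trivial only when $T^iB=0$.
So every step of the chain $B\supseteq TB\supseteq T^2B\supseteq\cdots$ has index $p$ until the chain reaches $0$.
If $|B|=p^n$, it follows that
\[
|B/p^iB|=|B/T^{i(p-1)}B|=p^{\min(i(p-1),\,n)}\qquad\text{for all } i\ge0.
\]
These orders determine the abelian $p$-group $B$.
Writing $n=e(p-1)+a$ with $1\le a\le p-1$, we get
\[
B\simeq(\Z/p^{e+1}\Z)^a\times(\Z/p^e\Z)^{p-1-a}.
\]
We have $e\ge1$, because $pB\supseteq\N B\ne0$ by Lemma~\ref{key}(b) and \eqref{orders}.
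Append one trivial factor and apply \eqref{shift}.
This shows that $A_1$ is of type~\eqref{II}, with $s=e+m-1\ge m$.

\subsection{\texorpdfstring{Case $c<m$ and $pB=\N B$}{Third case}}
\label{third}
By \eqref{orders}, the group $pB$ is cyclic of order $p^{m-c}>1$.
Hence
\[
B\simeq(\Z/p^{m-c+1}\Z)\times(\Z/p\Z)^b
\]
for some $b\ge0$, and $b\le p-2$ by Lemma~\ref{key}(a).
Appending $p-1-b$ trivial factors and applying \eqref{shift}, we obtain
\[
A_1\simeq(\Z/p^{m+1}\Z)\times(\Z/p^{c+1}\Z)^b\times(\Z/p^c\Z)^{p-1-b}.
\]
If $(c,b)\ne(m-1,p-2)$, this is of type~\eqref{III} with $s=c$.
If $(c,b)=(m-1,p-2)$, it is of type~\eqref{II} with $s=m$ and $a=1$.
Theorem~\ref{main} is proved. \hfill$\square$

\begin{Example}
For comparison, we redo \cite[Example~6.1]{KW}, where $p=5$, $m=2$, and $I$ is generated by $T^6+5\N$.
Multiplying \eqref{norm} by $T^2$ gives $T^6=-5uT^2$, so the generator equals $5(\N-uT^2)$.
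Modulo $5$, the element $\N-uT^2$ is $T^2$ times a unit.
Thus $c=1$ and $B$ has $5$-rank $2$.
The groups $B$ of Section~\ref{second} have $5$-rank $4$, so we are in the case of Section~\ref{third}, and $B\simeq(\Z/25\Z)\times(\Z/5\Z)$.
By \eqref{shift},
\[
R/I\simeq(\Z/125\Z)\times(\Z/25\Z)\times(\Z/5\Z)^3,
\]
in agreement with the Smith normal form computed in \cite{KW}.
\end{Example}

\begin{thebibliography}{JKLW26}

\bibitem[Gra73]{Gr73}
G.~Gras, \emph{Sur les $\ell$-classes d'id\'eaux dans les extensions cycliques relatives de degr\'e premier $\ell$}, Ann. Inst. Fourier (Grenoble) \textbf{23} (1973), no.~3, 1--48.

\bibitem[Gra17]{Gr17}
G.~Gras, \emph{Invariant generalized ideal classes -- structure theorems for $p$-class groups in $p$-extensions}, Proc. Indian Acad. Sci. Math. Sci. \textbf{127} (2017), 1--34; arXiv:2108.04502.

\bibitem[GG25]{GG}
M.~Guedri and Y.~Guerboussa, \emph{The quotients of the $p$-adic group ring of a cyclic group of order $p$}, 2025, arXiv:2504.09239.

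\bibitem[JKLW26]{JKLW}
S.~Jha, D.~Kundu, H.~Laxmi, and L.~C.~Washington, \emph{$p$-class groups in the cyclotomic $\Z_p$-extension of imaginary quadratic fields}, 2026, arXiv:2610.10452.

\bibitem[KW24]{KW}
D.~Kundu and L.~C.~Washington, \emph{The first level of $\Z_p$-extensions and compatibility of heuristics}, 2024, arXiv:2410.06193.

\bibitem[Was97]{W}
L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics, vol.~83, Springer-Verlag, New York, 1997.

\end{thebibliography}

\end{document}
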